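\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\sep{\mathrm{sep}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\bar{\overline}
\def\hat{\widehat}
\def\del{\partial}
\def\to{\longrightarrow}
\def\ff{\operatorname{frac}}
\def\height{\operatorname{ht}}
\def\Ext{\operatorname{Ext}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\GL{\operatorname{GL}}
\def\PSL{\operatorname{PSL}}
\def\Gal{\operatorname{Gal}}

\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
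\def\frakP{\mathfrak{P}}

\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Artin-Schreier towers and local cohomology]{Artin-Schreier towers, monodromy, and the annihilation of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\frakm)$ be a local domain of characteristic $p>0$ that is a quotient of a Cohen-Macaulay ring. The modules $H^i_\frakm(R)$ with $i<\dim R$ are known to map to zero in some module-finite generically Galois extension. We prove that the Galois group can be taken to be a $p$-group whenever $R$ satisfies Serre's condition $(S_3)$. For normal $R$, we determine exactly when it can be taken to be a $p$-group, and when it can be taken to be solvable: the only obstruction is a finite list of Galois representations carried by second local cohomology modules. We also prove a nonsolvability conjecture of Sannai and Singh on plus closure.
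\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\frakm)$ be a Noetherian local domain of characteristic $p>0$. We say that an extension domain $S$ \emph{kills the lower local cohomology} of $R$ if
\[
H^i_\frakm(R)\to H^i_\frakm(S)
\]
is the zero map for all $i<\dim R$. For excellent $R$, the absolute integral closure $R^+$ does this, since it is a big Cohen-Macaulay algebra by a theorem of Hochster and Huneke \cite{HH}. Huneke and Lyubeznik \cite{HL} showed that a module-finite extension suffices when $R$ is a quotient of a Gorenstein ring.

An integral extension of domains $R\subseteq S$ is \emph{generically Galois} if $\ff(S)$ is Galois over $\ff(R)$, and the Galois group is then written $\Gal(S/R)$. Sannai and Singh refined the result of Huneke and Lyubeznik as follows; the passage from Gorenstein to Cohen-Macaulay rings in (2) is due to Quy \cite{Quy}.

\begin{theorem}\cite[Theorem~1.3]{SS}
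\label{thm:SS}
Let $R$ be a Noetherian domain of characteristic $p>0$.
\begin{enumerate}[\,\rm(1)]
\item A class in $H^i_\fraka(R)$ that is annihilated by a power of Frobenius maps to zero in some module-finite generically Galois extension with solvable Galois group.

\item If $R$ is a quotient of a Cohen-Macaulay local ring, then some module-finite generically Galois extension kills the lower local cohomology of $R$.
\end{enumerate}
\end{theorem}

Part (2) says nothing about the Galois group, and Sannai and Singh conjectured that it cannot always be solvable \cite[Section~4]{SS}. Our purpose is to decide when it can. It turns out that the answer depends only on cohomological degree two.

Let $\bar R$ be the normalization of $R$. For a prime $\frakp$ of height at least $3$, with residue field $\kappa(\frakp)$, set
\[
W_\frakp=\text{image of }H^2_\frakp(R_\frakp)\to H^2_\frakp(\bar R_\frakp)\,.
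\]
When $R$ is a quotient of a Cohen-Macaulay local ring, these modules have finite length, and only finitely many are nonzero; see Lemma~\ref{lemma:finite}. The elements of $W_\frakp\otimes_{R_\frakp}\kappa(\frakp)^\sep$ that are fixed by Frobenius form a finite dimensional $\FF_p$-vector space $V_\frakp$. The absolute Galois group of $\kappa(\frakp)$ acts on it, and we call its image
\[
G_\frakp\subseteq\GL(V_\frakp)
\]
the \emph{monodromy group} at $\frakp$. Our main result is:

\begin{theorem}
\label{thm:main}
Let $R$ be a local domain of characteristic $p>0$ that is a quotient of a Cohen-Macaulay local ring. Let $\frakp$ range over the primes of height at least~$3$.
\begin{enumerate}[\,\rm(1)]
\item The lower local cohomology of $R$ is killed by a module-finite generically Galois extension $S$ such that $\Gal(S/R)$ has a normal $p$-subgroup with quotient isomorphic to a subgroup of $\prod_\frakp\GL(V_\frakp)$.

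\item If every $G_\frakp$ is a $p$-group (respectively, is solvable), then the lower local cohomology of $R$ is killed by a module-finite generically Galois extension whose Galois group is a $p$-group (respectively, is solvable).

\item Suppose $R$ is normal. If $S$ is any module-finite generically Galois extension that kills the lower local cohomology of $R$, then every $G_\frakp$ is a subquotient of $\Gal(S/R)$. Thus the conditions in \textup{(2)} are necessary as well as sufficient.
\end{enumerate}
\end{theorem}

If $R$ satisfies $(S_3)$, then every $W_\frakp$ is zero. If $\dim R=3$, then the only monodromy group is a quotient of the absolute Galois group of $R/\frakm$. Hence:

\begin{corollary}
\label{cor:S3}
In Theorem~\ref{thm:SS}\,\textup{(2)}, the Galois group can be taken to be a $p$-group if $R$ satisfies $(S_3)$, or if $\dim R=3$ and $R/\frakm$ is separably closed. It can be taken to be solvable if $\dim R=3$ and $R/\frakm$ is finite.
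\end{corollary}

In dimension $3$, with separably closed residue field, the integral closure of $R$ in the maximal $p$-extension of $\ff(R)$ is already a big Cohen-Macaulay algebra; see Corollary~\ref{cor:CM}.

We also strengthen Theorem~\ref{thm:SS}\,(1), in two directions, together with its counterpart \cite[Theorem~1.4\,(1)]{SS} for the Frobenius closure $\fraka^F$ of an ideal. Write $F$ for the Frobenius action.

\begin{theorem}
\label{thm:classes}
Let $R$ be a Noetherian domain of characteristic $p>0$, let $\fraka$ be a nonzero ideal, and let $\eta\in H^i_\fraka(R)$.
\begin{enumerate}[\,\rm(1)]
\item If $F^e(\eta)=0$ for some $e$, then $\eta$ maps to zero in a module-finite generically Galois extension with Galois group $(\ZZ/p)^n$ for some $n$.

\item If $i\neq2$ and $\eta,F(\eta),F^2(\eta),\dots$ span a finitely generated $R$-module, then $\eta$ maps to zero in a module-finite generically Galois extension whose Galois group is a $p$-group.

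\item If $z\in\fraka^F$, then $z\in\fraka S$ for a module-finite generically Galois extension $S$ with Galois group $(\ZZ/p)^n$ for some $n$.
\end{enumerate}
\end{theorem}

The finiteness hypothesis in (2) is that of the equational lemma \cite[Lemma~2.2]{HL}. It yields a monic additive polynomial $P$ with $P(\eta)=0$, and the usual proof solves equations $P(T)=b$, whose Galois groups can involve $\GL_n(\FF_p)$. To avoid these groups, we construct a hypersurface with affine complement along which $P$ already splits, one stratum at a time. Along each stratum $P$ is then a composite of Artin-Schreier operators, and the affine complement can contribute only in low degrees.

The same argument has a global form. By \cite{HH} and Bhatt \cite{Bhatt:splinters}, the higher cohomology of the structure sheaf of a projective scheme in characteristic $p$ is killed by a finite cover. In degree one, a generically separable cover need not exist \cite[Lemma~5]{Mumford}. In all higher degrees we have:

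\begin{theorem}
\label{thm:projective}
Let $X$ be an integral scheme that is projective over a Noetherian ring of characteristic $p>0$. There is a finite surjective morphism $Y\to X$, with $Y$ integral, such that the extension of function fields is Galois, its group is a $p$-group, and $H^i(X,\calO_X)\to H^i(Y,\calO_Y)$ is zero for all $i\ge2$.
\end{theorem}

In Example~\ref{example:plus} we prove the conjecture of \cite[Example~4.1]{SS}; this also shows that $i=2$ must be excluded in Theorem~\ref{thm:classes}\,(2). In Example~\ref{example:field} we disprove the stronger conjecture made in \cite[Example~4.2]{SS}. Example~\ref{example:lc} shows that, for any finite group $G$, there is a normal ring of dimension $3$ for which $G$ is a subquotient of every Galois group that works in Theorem~\ref{thm:SS}\,(2).

\begin{remark}
One cannot hope for groups of order prime to $p$: if $R$ is normal and $[\ff(S):\ff(R)]$ is prime to $p$, then a multiple of the trace splits $R\subseteq S$, and no nonzero class is killed. We do not know whether the $p$-groups in Corollary~\ref{cor:S3} can always be taken to be abelian.
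\end{remark}

From now on, all rings have characteristic $p>0$, and $R$ is a Noetherian domain with fraction field $K$. Its integral extensions need not be Noetherian. We refer to \cite{BH} for basic facts on local cohomology and local duality.

\section{Preliminary Remarks}

\subsection{$p$-closed fields}
\label{subsec:closed}
A field $L$ is \emph{$p$-closed} if $T^p-T-c$ has a root in $L$ for every $c\in L$. Equivalently, $L$ has no nontrivial finite Galois extension whose group is a $p$-group. The \emph{maximal $p$-extension} of a field $E$ is the compositum of the finite Galois extensions of $E$ whose groups are $p$-groups. It is $p$-closed, and it is Galois over $K$ if $E$ is Galois over $K$. The maximal solvable extension of $K$ is $p$-closed as well.

Let $L/K$ be a Galois extension, and let $B$ be the integral closure of $R$ in $L$. Then $B$ is the directed union of module-finite generically Galois extensions $S$ of $R$, and each $\Gal(S/R)$ is a quotient of $\Gal(L/K)$. Local cohomology commutes with direct limits. So a finitely generated submodule of $H^i_\fraka(R)$ that maps to zero in $H^i_\fraka(B)$ already maps to zero in one of the $H^i_\fraka(S)$.

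\subsection{Monodromy}
\label{subsec:monodromy}
By a \emph{Frobenius action} on a module we mean an additive endomorphism $F$ satisfying $F(rw)=r^pF(w)$. It extends to any base change by the rule $F(w\otimes b)=F(w)\otimes b^p$.

Let $(R,\frakm,k)$ be local, and let $W$ be a module of finite length with a Frobenius action. Note that $F$ is nilpotent on $\frakm W$. Set $M=W/\frakm W$. The $k$-span $M_s$ of $F^a(M)$ is independent of $a$ for $a\gg0$, and is spanned by $F(M_s)$. Put
\[
V_W=\{v\in M\otimes_kk^\sep\mid F(v)=v\}\,.
\]
A standard result on $p$-linear maps, see \cite[Proposition~4.1.1]{Katz}, says that
\[
V_W\otimes_{\FF_p}k^\sep=M_s\otimes_kk^\sep\,.
\]
Let $G_W$ be the image of $\Gal(k^\sep/k)$ in $\GL(V_W)$, and let $k_W$ be the corresponding finite Galois extension of $k$. Then $V_W\subseteq M\otimes_kk_W$. Consequently, $M_s\otimes_k\kappa$ is spanned by $F$-fixed vectors for every field $\kappa$ containing $k_W$. For the $R_\frakp$-module $W_\frakp$ of the introduction, these objects are denoted $V_\frakp$, $G_\frakp$, and $k_\frakp$.

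\subsection{Additive polynomials}
\label{subsec:additive}
Let $A$ be a ring, and consider
\[
P=T^{p^e}+a_1T^{p^{e-1}}+\dots+a_eT\ \in\ A[T]\,,\qquad e\ge1\,.
\]
On an $A$-module with a Frobenius action, $P$ acts as $F^e+a_1F^{e-1}+\dots+a_e$. Composition of polynomials corresponds to composition of operators.

We say that $P$ \emph{splits} over an $A$-algebra $A'$ if $P=\prod_{v\in V}(T-v)$ for a finite additive subgroup $V$ of $A'$ whose nonzero elements are units. In this case $P$ is a composite of polynomials
\begin{equation}
\label{eq:factor}
T^p-u^{p-1}T\ =\ u^p\big((T/u)^p-T/u\big)\,,\qquad u\text{ a unit of }A'\,.
\end{equation}
To see this, choose $0\neq u\in V$, and let $V'$ be the image of $V$ under the polynomial $P_u=T^p-u^{p-1}T=\prod_{c\in\FF_p}(T-cu)$. The nonzero elements of $V'$ are units, and $P$ is the composite of $P_u$ with $\prod_{v\in V'}(T-v)$. Now use induction on $e$.

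We shall need the following condition on $P$:
\begin{itemize}
\item[$(*)$] there is a monic $f\in A[T]$ of positive degree such that $A[T]/(f)$ is \'etale over $A$, and $P$ splits over $A[T]/(f)$.
\end{itemize}
It holds for $P=T^{p^e}-T$, with $f$ the minimal polynomial of a generator of $\FF_{p^e}$ over $\FF_p$. It also holds if $A$ is local with infinite residue field $k$ and $a_e$ is a unit. Indeed, the kernel of $P$ is then a finite \'etale group scheme that is \'etale locally isomorphic to $\FF_p^{\,e}$. Its ordered bases are parametrized by a finite \'etale $A$-algebra $A'$, over which $P$ splits. Since $k$ is infinite, the \'etale $k$-algebra $A'\otimes_Ak$ is generated by one element. As $A'$ is free over $A$, Nakayama's lemma gives $A'\cong A[T]/(f)$ with $f$ monic.

\section{Proofs}

We start with three lemmas. The first rests on the use of $T^p-h^{p-1}T-c$ as a separable substitute for $T^p-c$, a device taken from \cite{Singh,SS}.

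\begin{lemma}
\label{lemma:bijective}
Let $B$ be a normal domain containing $R$, whose fraction field $L$ is separable algebraic over $K$. Let $\fraka$ be a nonzero ideal of $R$.
\begin{enumerate}[\,\rm(1)]
\item If $T^p-T-c$ has a root in $L$ for every $c\in K$, then $F$ is bijective on $L/B$, and on $H^i_\fraka(B)$ for every $i$.
\item If $L$ is $p$-closed, then $F-1$ is also bijective on these modules.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $F$ and $F-1$ are injective on $L/B$ because $B$ is normal. If $L$ is $p$-closed, then $F-1$ is surjective on $L$, hence on $L/B$.

For the surjectivity of $F$, let $u\in L$. Separability gives $L=K[L^p]$, so $u=\sum c_ju_j^p$ with $c_j\in K$ and $u_j\in L$. Absorbing denominators into the $u_j$, we may assume $c_j\in R$. Choose $0\neq h\in R$ with $hu_j^p\in B$ for all $j$. By \eqref{eq:factor}, applied over $K$, there exist $t_j\in L$ with $t_j^p-h^{p-1}t_j=c_j$. They lie in $B$, and
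\[
\Big(\sum t_ju_j\Big)^p-u\ =\ \sum h^{p-1}t_ju_j^p\ \in\ B\,.
\]

Since $\fraka\neq0$, the local cohomology of $L$ vanishes, so $H^i_\fraka(B)\cong H^{i-1}_\fraka(L/B)$ compatibly with $F$. The \v Cech complex of $L/B$ on nonzero generators of $\fraka$ consists of direct sums of modules $L/B_x$. What we have proved applies to each $B_x$, so the operators in question are automorphisms of this complex.
\end{proof}

\begin{lemma}
\label{lemma:low}
Let $B$ be a normal domain containing $R$, and $\fraka$ a nonzero ideal of $R$. For $i\le1$, every finitely generated $F$-stable $R$-submodule of $H^i_\fraka(B)$ is zero.
\end{lemma}

\begin{proof}
One has $H^0_\fraka(B)=0$ and $H^1_\fraka(B)\subseteq\ff(B)/B$. If the class of $u\in\ff(B)$ lies in such a submodule, then $P(u)\in B$ for a monic additive polynomial $P$ over $R$, since $R$ is Noetherian. Hence $u\in B$.
\end{proof}

\begin{lemma}
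\label{lemma:hensel}
Suppose $P\in A[T]$ satisfies $(*)$, with associated polynomial $f$. Let $E$ be a Noetherian $A$-algebra, and $\frakb$ an ideal such that $f$ has a root in $E/\frakb$. Let $M$ be an $E$-module with a Frobenius action, each element of which is killed by a power of $\frakb$. If $F-1$ is bijective on $M$, then so is $P$.
\end{lemma}

\begin{proof}
We may assume $\frakb\neq E$. The module $M$ is naturally a module over the $\frakb$-adic completion $\hat E$, and $F$ is a Frobenius action for this structure. Since $A[T]/(f)$ is \'etale, the root of $f$ lifts to $\hat E$, so $P$ splits over $\hat E$. By \eqref{eq:factor}, the operator $P$ is a composite of copies of $F-1$ and multiplications by units of $\hat E$.
\end{proof}

The next proposition is the main step. Studying an additive polynomial through the cohomology of the associated complex follows Bhatt \cite{Bhatt:groups}, and the forms $g_j$ in the proof are a variant of Lang's iterated norm forms \cite{Lang}.

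\begin{proposition}
\label{prop:key}
Let $A$ be a Noetherian ring, and $X$ an integral Noetherian $A$-scheme that admits an affine $A$-morphism to some $\PP^{n-1}_A$. Let $L$ be a $p$-closed separable algebraic extension of the function field of $X$, and let $\calB$ be the integral closure of $\calO_X$ in $L$. For $i\ge2$, every finitely generated $F$-stable $A$-submodule of $H^i(X,\calB)$ is zero.
\end{proposition}

\begin{proof}
Suppose $N$ is a nonzero such submodule. Localizing $A$ at a minimal prime of the support of $N$ preserves the hypotheses, so we may assume that $(A,\frakm,k)$ is local and that $N$ has finite length.

The constant sheaf $L$ on $X$ is flasque, so $H^i(X,\calB)\cong H^{i-1}(X,L/\calB)$. By Lemma~\ref{lemma:bijective}, applied on affine open sets, $F$ is an automorphism of the sheaf $L/\calB$. Hence $F$ is injective on $N$. As it is nilpotent on $\frakm N$, we get $\frakm N=0$.

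We claim that some nonzero $\eta\in N$ is killed by a polynomial $P$ satisfying $(*)$. If $k$ is finite, then $F$ permutes the finite set $N$, and we can take $P=T^{p^e}-T$ for suitable $e$. If $k$ is infinite, choose $0\neq\eta_0\in N$ and a nontrivial $k$-linear relation among the $F^j(\eta_0)$. Let $a$ be the least index occurring in it, and put $\eta=F^a(\eta_0)$, which is nonzero. Lifting coefficients to $A$ gives a monic additive $P$ with $P(\eta)=0$ whose linear coefficient is a unit. This proves the claim.

Let $\calC$ be the complex of sheaves of abelian groups $\calB\xrightarrow{\,P\,}\calB$ on the Zariski space $X$, placed in degrees $0$ and $1$. For $Z$ closed in an open set $U$, there is a long exact sequence
\begin{equation}
\label{eq:les}
\cdots\to H^{i-1}_Z(U,\calB)\to H^i_Z(U,\calC)\to H^i_Z(U,\calB)\xrightarrow{\ P\ }H^i_Z(U,\calB)\to\cdots\,.
\end{equation}
It suffices to prove that $H^i(X,\calC)=0$, for then $P$ is injective on $H^i(X,\calB)$, a contradiction. Since $\calB$ is quasi-coherent and $i\ge2$, we have
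\begin{equation}
\label{eq:affine}
H^i(U,\calC)=0\qquad\text{for $U$ affine}\,.
\end{equation}

Let $f$ be as in $(*)$, of degree $r$, and let $y_1,\dots,y_n$ be the coordinates of $\PP^{n-1}_A$. Define forms $g_j$ of degree $r^{j-1}$ by
\[
g_1=y_1\,,\qquad g_j=y_j^{\,r^{j-1}}f\big(g_{j-1}/y_j^{\,r^{j-2}}\big)\quad\text{ for }2\le j\le n\,.
\]
Let $Z_j\subseteq X$ be the inverse image of $V(g_j,y_{j+1},\dots,y_n)$, and let $U_j\subseteq X$ be the inverse image of $\{y_j\neq0\}$. The open sets $U_j$ and $X\smallsetminus Z_n$ are affine, and $Z_1$ is empty. As $f$ is monic, $g_j\equiv g_{j-1}^r$ modulo $y_j$, and therefore $Z_j\smallsetminus U_j=Z_{j-1}$. Using excision, we obtain exact sequences
\begin{equation}
\label{eq:strata}
H^i_{Z_{j-1}}(X,\calC)\to H^i_{Z_j}(X,\calC)\to H^i_{Z_j\cap U_j}(U_j,\calC)\qquad\text{ for }2\le j\le n\,.
\end{equation}

We show that the last term vanishes. We may assume that $U_j$ is nonempty, say $U_j=\Spec E$. The closed subset $Z_j\cap U_j$ is defined by
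\[
\frakb=\big(f(\theta),\ y_{j+1}/y_j,\ \dots,\ y_n/y_j\big)\,,\qquad\text{where }\theta=g_{j-1}/y_j^{\,r^{j-2}}\in E\,.
\]
If $\frakb=0$, apply \eqref{eq:affine}. Otherwise, let $B$ be the integral closure of $E$ in $L$. By Lemma~\ref{lemma:bijective}, $F-1$ is bijective on each $H^l_\frakb(B)$. Since $\theta$ is a root of $f$ modulo $\frakb$, Lemma~\ref{lemma:hensel} shows that $P$ is bijective on each $H^l_\frakb(B)$. The vanishing follows from \eqref{eq:les}.

By \eqref{eq:strata} and induction on $j$, we get $H^i_{Z_n}(X,\calC)=0$. The outer terms of
\[
H^i_{Z_n}(X,\calC)\to H^i(X,\calC)\to H^i(X\smallsetminus Z_n,\calC)
\]
are thus zero, and so is the middle one.
\end{proof}

\begin{corollary}
\label{cor:key}
Let $L$ be a $p$-closed separable algebraic extension of $K$, let $B$ be the integral closure of $R$ in $L$, and let $\fraka$ be a nonzero ideal of $R$. For $i\neq2$, every finitely generated $F$-stable $R$-submodule of $H^i_\fraka(B)$ is zero.
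\end{corollary}

\begin{proof}
For $i\le1$ this is Lemma~\ref{lemma:low}. Let $i\ge3$, and put $X=\Spec R\smallsetminus V(\fraka)$. Generators $x_1,\dots,x_n$ of $\fraka$ define a morphism $X\to\PP^{n-1}_R$. It is affine, since the standard charts have inverse images $\Spec R_{x_j}$. As $H^i_\fraka(B)\cong H^{i-1}(X,\calB)$, Proposition~\ref{prop:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Section~\ref{subsec:closed}, it is enough to work in the integral closure $B$ of $R$ in a suitable Galois extension $L$. For (2), take $L$ to be the maximal $p$-extension of $K$, and use Corollary~\ref{cor:key}.

For (1) and (3), let $L$ be generated by the roots of all $T^p-T-c$ with $c\in K$. Then $\Gal(L/K)$ is abelian and is killed by $p$. Lemma~\ref{lemma:bijective}\,(1) says that $F$ is injective on $H^i_\fraka(B)$, which gives (1).

In (3), we have $z^{p^e}\in\fraka^{[p^e]}$ for some $e$. By induction on $e$, it suffices to show that if $a_0,\dots,a_m$ are nonzero elements of $R$, and $z\in B$ satisfies $z^p=\sum b_ja_j^p$ with $b_j\in B$, then $z\in(a_0,\dots,a_m)B$. Applying the surjectivity of $F$ on $L/B$ to $b_j/a_0^p$, write $b_j=t_j^p+a_0^pb_j'$ with $t_j\in L$ and $b_j'\in B$. Then $t_j\in B$, and $(z-\sum t_ja_j)^p\in a_0^pB$. Normality gives $z-\sum t_ja_j\in a_0B$.
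\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Let $L$ be the maximal $p$-extension of the function field of $X$. The modules $H^i(X,\calO_X)$ are finitely generated over the base ring, and only finitely many are nonzero. For $i\ge2$ they map to zero in $H^i(X,\calB)$ by Proposition~\ref{prop:key}. Now $\calB$ is the directed union of the coherent subalgebras whose generic stalks are Galois over the function field of $X$. Take $Y$ to be the spectrum of a sufficiently large one.
\end{proof}

We turn to degree two, where the monodromy enters.

\begin{lemma}
\label{lemma:two}
Let $(R,\frakm,k)$ be local with $\frakm\neq0$, and let $B$ be its integral closure in a $p$-closed separable algebraic extension of $K$. Let $W$ be an $R$-module of finite length with a Frobenius action. Suppose $k_W$ embeds over $k$ in $B/\frakn$ for every maximal ideal $\frakn$ of $B$. Then every $R$-linear map $W\to H^2_\frakm(B)$ that commutes with $F$ is zero.
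\end{lemma}

\begin{proof}
It suffices to show that the induced map
\[
\varphi\colon W\otimes_RB_\frakn\to H^2_\frakm(B_\frakn)=H^2_\frakm(B)_\frakn
\]
is zero for each $\frakn$. By Lemma~\ref{lemma:bijective}, both $F$ and $F-1$ are injective on the target. Since $\frakn B_\frakn$ is the radical of $\frakm B_\frakn$, each element of $\frakn(W\otimes_RB_\frakn)$ is killed by a power of $F$, and hence by $\varphi$. Thus $\varphi$ factors through $M\otimes_kB/\frakn$, where $M=W/\frakm W$. It kills the $F$-fixed vectors of this space, and these span $M_s\otimes_kB/\frakn$ by Section~\ref{subsec:monodromy}. Hence $F^a\circ\varphi=\varphi\circ F^a=0$ for $a\gg0$, and $\varphi=0$.
\end{proof}

The next lemma reduces the problem to modules of finite length. It is a form of the duality argument of \cite{HL}, combined with passage to the completion as in \cite[Proposition~3.1]{Quy}.

\begin{lemma}
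\label{lemma:support}
Let $R$ be a quotient of a Cohen-Macaulay local ring, let $B$ be an integral extension domain of $R$, and let $c$ be a positive integer. For an $R$-subalgebra $S$ of $B$, set
\[
Z_c(S)=\big\{\frakp\in\Spec R\ \big|\ H^{\height\frakp-c}_\frakp(R_\frakp)\to H^{\height\frakp-c}_\frakp(S_\frakp)\text{ is nonzero}\big\}\,.
\]
\begin{enumerate}[\,\rm(1)]
\item If $S$ is module-finite, then $Z_c(S)$ is closed, and at each of its minimal primes the displayed map has image of finite length.
\item There is a module-finite $S\subseteq B$ such that, for each minimal prime $\frakp$ of $Z_c(S)$, the image of $H^{\height\frakp-c}_\frakp(R_\frakp)$ in $H^{\height\frakp-c}_\frakp(B_\frakp)$ is nonzero and of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis on $R$ implies that $\hat R$ is equidimensional, and that the fibers of $R\to\hat R$ are Cohen-Macaulay; see \cite[Section~2.1]{BH}. Write $\hat R$ as a quotient of a complete regular local ring $A$, put $h=\dim A-\dim R$, and let $D$ be the image of
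\[
\Ext^{h+c}_A(S\otimes_R\hat R,A)\to\Ext^{h+c}_A(\hat R,A)\,.
\]
Let $\frakq$ be a prime of $\hat R$. Its preimage in $A$ has height $h+\height\frakq$. By local duality, $D_\frakq\neq0$ if and only if the map
\begin{equation}
\label{eq:completed}
H^{\height\frakq-c}_\frakq(\hat R_\frakq)\to H^{\height\frakq-c}_\frakq(S\otimes_R\hat R_\frakq)
\end{equation}
is nonzero.

Set $\frakp=\frakq\cap R$ and $t=\height\frakq-\height\frakp$. The fiber $\hat R_\frakq/\frakp\hat R_\frakq$ is Cohen-Macaulay of dimension $t$. If $N$ is a $\frakp$-power torsion $R_\frakp$-module, it follows by induction on length and passage to direct limits that $H^a_\frakq(N\otimes\hat R_\frakq)=0$ for $a\neq t$. On such modules, the functor $\Phi(N)=H^t_\frakq(N\otimes\hat R_\frakq)$ is therefore exact. It is faithful, being nonzero on $\kappa(\frakp)$. The composite functor spectral sequence gives natural isomorphisms
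\[
H^{j+t}_\frakq(M\otimes_R\hat R_\frakq)\ \cong\ \Phi\big(H^j_\frakp(M_\frakp)\big)
\]
for all $R$-modules $M$. So \eqref{eq:completed} is nonzero precisely when $\frakp\in Z_c(S)$.

Thus the inverse image of $Z_c(S)$ in $\Spec\hat R$ is the closed set $\Supp D$. As $R\to\hat R$ is faithfully flat, $Z_c(S)$ is closed. For the remaining assertion, localize at a minimal prime of $Z_c(S)$, so that $Z_c(S)=\{\frakm\}$. Then $D$ has finite length, and the image in question is its Matlis dual.

(2) The closed sets $Z_c(S)$ shrink as $S$ grows. Choose a module-finite $S$ for which $Z_c(S)$ is minimal, and let $\frakp$ be a minimal prime of this set. By (1), the image in $H^{\height\frakp-c}_\frakp(S_\frakp)$ has finite length. If it mapped to zero in $H^{\height\frakp-c}_\frakp(B_\frakp)$, then we would have $\frakp\notin Z_c(S')$ for some module-finite $S'\supseteq S$, contradicting the choice of $S$.
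\end{proof}

\begin{lemma}
\label{lemma:finite}
Let $R$ be a quotient of a Cohen-Macaulay local ring. The modules $W_\frakp$, for $\height\frakp\ge3$, have finite length, and only finitely many are nonzero.
\end{lemma}

\begin{proof}
Fix $c$ with $1\le c\le\dim R-2$, and let $S$ be given by Lemma~\ref{lemma:support}\,(2) for $B=\bar R$. By Lemma~\ref{lemma:low}, each minimal prime of $Z_c(S)$ has height at least $c+2$. A prime $\frakp$ of height $c+2$ with $W_\frakp\neq0$ belongs to $Z_c(S)$, so it is one of the finitely many minimal primes of this set, and $W_\frakp$ has finite length.
\end{proof}

\begin{proposition}
\label{prop:sufficient}
Let $R$ be a quotient of a Cohen-Macaulay local ring, and let $B$ be its integral closure in a $p$-closed separable algebraic extension of $K$. Suppose that $k_\frakp$ embeds over $\kappa(\frakp)$ in $\kappa(\frakP)$ whenever $\frakP$ is a prime of $B$ lying over a prime $\frakp$ of height at least $3$. Then some module-finite $R$-subalgebra of $B$ kills the lower local cohomology of $R$.
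\end{proposition}

\begin{proof}
Fix $c$ with $1\le c\le\dim R$, and choose $S$ as in Lemma~\ref{lemma:support}\,(2). Suppose $Z_c(S)$ has a minimal prime $\frakp$, and put $i=\height\frakp-c$. The image of $H^i_\frakp(R_\frakp)$ in $H^i_\frakp(B_\frakp)$ is nonzero, $F$-stable, and of finite length; in particular $i\ge0$ and $\frakp\neq0$. Corollary~\ref{cor:key}, applied to $R_\frakp$, forces $i=2$. Then $\height\frakp\ge3$, and the map factors through $W_\frakp$ because $\bar R\subseteq B$. It is zero by Lemma~\ref{lemma:two}, a contradiction.

Hence $Z_c(S)$ is empty. The algebra generated by these finitely many rings $S$, one for each $c$, has the required property.
\end{proof}

In the opposite direction we have:

\begin{proposition}
\label{prop:necessary}
Let $(R,\frakm,k)$ be a normal local domain of dimension at least $2$, and let $W$ be an $F$-stable submodule of $H^2_\frakm(R)$ of finite length. If $W$ maps to zero in a module-finite generically Galois extension $S$, then $G_W$ is a subquotient of $\Gal(S/R)$.
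\end{proposition}

\begin{proof}
Put $G=\Gal(S/R)$. We may replace $S$ by the integral closure of $R$ in $\ff(S)$, which is module-finite because $R$ is normal and $\ff(S)/K$ is separable. Then $S^G=R$. By going-down, the maximal ideals of the normal domain $S$ have height at least $2$, so $H^0_\frakm(S)=H^1_\frakm(S)=0$.

Let $A$ be the strict henselization of $R$, and set $S'=S\otimes_RA$. The group $\Gamma=\Gal(k^\sep/k)$ acts on $A$ by $R$-algebra automorphisms, so $G$ and $\Gamma$ have commuting actions on $S'$. Flatness gives $(S')^G=A$ and $H^0_\frakm(S')=H^1_\frakm(S')=0$, and shows that $W\otimes_RA$ is contained in
\[
N=\ker\big(H^2_\frakm(A)\to H^2_\frakm(S')\big)\,.
\]
As $F$ is nilpotent on $\frakm(W\otimes_RA)$, the operator $F-1$ is bijective there. Hence reduction modulo $\frakm$ identifies the $F$-fixed elements of $W\otimes_RA$ with $V_W$, compatibly with $\Gamma$.

We next embed $N$ in $H^1(G,S')$. Let $C^\bullet$ be the \v Cech complex on generators of $\frakm$. Represent an element of $N$ by a cycle $\alpha\in C^2(A)$, and write $\alpha=\del\beta$ with $\beta\in C^1(S')$. For $\sigma\in G$, the element $\sigma\beta-\beta$ is a cycle, so it equals $\del b_\sigma$ for a unique $b_\sigma\in S'$. The map $\sigma\longmapsto b_\sigma$ is a $1$-cocycle whose class depends only on $[\alpha]$. If $b_\sigma=\sigma b-b$ for all $\sigma$, then $\beta-\del b$ lies in $C^1(S')^G=C^1(A)$, and $[\alpha]=0$. We thus have an additive injection $N\to H^1(G,S')$, and it commutes with $F$ and with $\Gamma$.

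Let $\Omega$ be the set of maximal ideals of $S'$. The ring $S'$ is a product of strictly henselian local rings indexed by $\Omega$, so the sequence
\[
0\to\FF_p^{\,\Omega}\to S'\xrightarrow{\ F-1\ }S'\to0
\]
is exact. Since $F-1$ is surjective on $(S')^G=A$, the long exact sequence identifies the $F$-fixed part of $H^1(G,S')$ with $H^1(G,\FF_p^{\,\Omega})$. Altogether, we obtain a $\Gamma$-equivariant injection
\[
V_W\to H^1(G,\FF_p^{\,\Omega})\,.
\]
It follows that $G_W$ is a quotient of the image of $\Gamma$ in the symmetric group on $\Omega$. This image commutes with $G$, which acts transitively on $\Omega$ because $(S')^G$ is local. If $I\subseteq G$ is the stabilizer of a point, the group of permutations commuting with $G$ is isomorphic to $N_G(I)/I$. So $G_W$ is a subquotient of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1) and (2), we choose a $p$-closed Galois extension $L/K$ for which the integral closure $B$ of $R$ satisfies the hypothesis of Proposition~\ref{prop:sufficient}. The resulting subalgebra can then be enlarged within $B$ to be generically Galois, as in Section~\ref{subsec:closed}.

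(1) Let $\frakp$ be one of the finitely many primes with $V_\frakp\neq0$, and put $n=\dim V_\frakp$. Choose a basis of $(W_\frakp/\frakp W_\frakp)_s$, and lift the matrix of $F$ in this basis to a matrix $a\in\GL_n(R_\frakp)$. Consider the system
\begin{equation}
\label{eq:system}
(x_1^p,\dots,x_n^p)^{\mathrm{tr}}\ =\ a^{-1}(x_1,\dots,x_n)^{\mathrm{tr}}\,.
\end{equation}
Its solutions in $\kappa(\frakp)^\sep$ are the coordinate vectors of the elements of $V_\frakp$, so their entries generate $k_\frakp$. The system defines a finite \'etale $R_\frakp$-algebra of rank $p^n$. Its solutions in $K^\sep$ therefore form an $\FF_p$-vector space of dimension $n$, and their entries generate a Galois extension $E_\frakp$ of $K$ whose group embeds in $\GL_n(\FF_p)\cong\GL(V_\frakp)$.

Let $E$ be the compositum of the $E_\frakp$, and let $L$ be the maximal $p$-extension of $E$. The finite \'etale algebra defined by \eqref{eq:system} splits completely over $L$, hence over the normal domain $B_\frakp$, and hence over $\kappa(\frakP)$ for each $\frakP$ lying over $\frakp$. Thus $\kappa(\frakP)$ contains a copy of $k_\frakp$. We obtain $S\subseteq B$ killing the lower local cohomology, and may arrange that $\ff(S)\supseteq E$. Then $\Gal(\ff(S)/E)$ is a normal $p$-subgroup of $\Gal(S/R)$, with quotient $\Gal(E/K)\subseteq\prod_\frakp\GL(V_\frakp)$.

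(2) First let $L$ be the maximal $p$-extension of $K$. For $b\in B$, the roots of $T^p-T-b$ lie in $B$, and the same holds for each localization of $B$. So the residue fields $\kappa(\frakP)$ are $p$-closed. If $G_\frakp$ is a $p$-group, the compositum of $k_\frakp$ and $\kappa(\frakP)$ is a Galois extension of $\kappa(\frakP)$ whose group is a $p$-group. It is therefore trivial, as required.

Now let $L$ be the maximal solvable extension of $K$. In this case the polynomials $T^\ell-b$, for primes $\ell\neq p$, also split into linear factors over each localization of $B$. By Kummer and Artin-Schreier theory, $\kappa(\frakP)$ has no cyclic extension of prime degree, and hence no nontrivial finite Galois extension with solvable group. It follows that $\kappa(\frakP)$ contains a copy of $k_\frakp$ when $G_\frakp$ is solvable.

(3) Let $\height\frakp\ge3$, and put $c=\height\frakp-2$. By Lemma~\ref{lemma:support}\,(1), the set $Z_c(S)$ is closed. It does not contain $\frakm$, so it is empty. Thus $W_\frakp=H^2_\frakp(R_\frakp)$ maps to zero in $H^2_\frakp(S_\frakp)$, and we apply Proposition~\ref{prop:necessary} to $R_\frakp$.
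\end{proof}

The following corollary extends \cite[Corollary~3.3]{SS}, which treats the separable closure of $K$.

\begin{corollary}
\label{cor:CM}
Let $R$ be a quotient of a Cohen-Macaulay local ring, and let $B$ be its integral closure in a $p$-closed separable algebraic extension $L$ of $K$. Suppose $\kappa(\frakP)$ is separably closed whenever $\height(\frakP\cap R)\ge3$. Then $B$ is a balanced big Cohen-Macaulay $R$-algebra.

In particular, if $\dim R=3$ and $R/\frakm$ is separably closed, one may take $L$ to be the maximal $p$-extension of $K$.
\end{corollary}

\begin{proof}
Let $R'\subseteq B$ be module-finite over $R$, and let $\frakp'$ be a prime of $R'$ lying over $\frakp$. Since $R$ is universally catenary, $\height\frakp'=\height\frakp$. Hence Proposition~\ref{prop:sufficient} applies to $R'_{\frakp'}$, and shows that $H^i_{\frakp'}(R'_{\frakp'})\to H^i_{\frakp'}(B_{\frakp'})$ is zero for $i<\height\frakp$. Taking the direct sum over the primes $\frakp'$ lying over $\frakp$, and then the direct limit over $R'$, we get $H^i_\frakp(B_\frakp)=0$ for $i<\height\frakp$.

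We finish as in \cite[Corollary~2.3]{HL}. Let $x_1,\dots,x_j$ be part of a system of parameters, with $x_1,\dots,x_{j-1}$ regular on $B$. If $x_j$ is a zerodivisor on $M=B/(x_1,\dots,x_{j-1})B$, it lies in an associated prime $\frakp$ of the $R$-module $M$. Then $H^0_\frakp(M_\frakp)\neq0$ and $\height\frakp\ge j$. But the vanishing of $H^i_\frakp(B_\frakp)$ for $i<j$ gives $H^0_\frakp(M_\frakp)=0$, a contradiction. Finally, $\frakm B\neq B$ by lying-over.
\end{proof}

\section{Galois groups that cannot be avoided}

In the examples, the monodromy is computed by the following observation.

\begin{lemma}
\label{lemma:compute}
Let $(R,\frakm)$ be local with a coefficient field $k$, and let $P\in k[T]$ be a monic separable additive polynomial of degree $p^e$. Suppose $\eta\in H^2_\frakm(R)$ satisfies $P(\eta)=0$, and that $\eta,F(\eta),\dots,F^{e-1}(\eta)$ are linearly independent over $k$. Let $W$ be the $R$-module that they generate. Then $W$ is $F$-stable of finite length, and $k_W$ is the splitting field of $P$ over $k$.
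\end{lemma}

\begin{proof}
The first assertion is clear. Let $N$ be the $k$-span of the given elements. Since the linear coefficient of $P$ is nonzero, $F$ takes a basis of $N$ to a basis, and so is injective on $N$. Hence $N\cap\frakm W=0$, which gives $N\cong W/\frakm W$ and $N\otimes_kk^\sep=V_W\otimes_{\FF_p}k^\sep$. The linear forms $N\otimes_kk^\sep\to k^\sep$ that commute with $F$ thus form the dual of $V_W$. Evaluation at $\eta$ identifies them, Galois equivariantly, with the roots of $P$.
\end{proof}

\begin{example}
\label{example:plus}
Let $q$ be a power of $p$, let $k=\FF_q(a,b,c_1,\dots,c_n)$ be a rational function field, and put $Q=q^n$. Set
\[
P=T^{q^n}+c_1T^{q^{n-1}}+\dots+c_nT\,,\qquad
R=\frac{k[x,y,z]}{\big((xy)^QP(z/xy)+ax^Q+by^Q\big)}\,.
\]
These are the rings of \cite[Example~4.2]{SS}, where it is shown that $z\in(x,y)R^+$. The splitting field $k'$ of $P$ has Galois group $\GL_n(\FF_q)$ over $k$, by Dickson's theorem \cite{Dickson}. We prove that \emph{$\GL_n(\FF_q)$ is a subquotient of $\Gal(S/R)$ for every module-finite generically Galois extension $S$ with $z\in(x,y)S$}.

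The ring $R$ is free over $k[x,y]$, with basis $1,z,\dots,z^{Q-1}$. Solving its defining equation for $a$ shows that $R_x$ is a localization of the ring $\FF_q[b,c_1,\dots,c_n,x^{\pm1},y,z]$, and similarly for $R_y$. So $R$ is a two-dimensional Cohen-Macaulay domain that is regular away from $\frakm=(x,y,z)$. In particular, it is normal. Consider
\[
\eta=\Big[\frac{z}{xy}\Big]\ \in\ H^2_\frakm(R)\,.
\]
Since $P(z/xy)=-a/y^Q-b/x^Q$, we have $P(\eta)=0$. The classes $F^j(\eta)$ with $p^j<Q$ are linearly independent over $k$, as they involve distinct basis elements $z^{p^j}$. By Lemma~\ref{lemma:compute}, they generate a module $W$ with $k_W=k'$. If $z\in(x,y)S$, then $\eta$ maps to zero in $H^2_\frakm(S)$, and hence so does $W$. Proposition~\ref{prop:necessary}, applied to $R_\frakm$, proves the assertion.

For $n=2$ and $q=p$, it follows that $\PSL_2(\FF_p)$ is a subquotient of $\Gal(S/R)$, which is therefore not solvable if $p\ge5$. This is the conjecture of \cite[Example~4.1]{SS}.
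\end{example}

In \cite[Example~4.2]{SS} it is conjectured, more strongly, that $\ff(S)$ must contain $k'$. However, Lemma~\ref{lemma:two} requires only that the residue fields contain $k'$, and this leads to a counterexample.

\begin{example}
\label{example:field}
Keep the notation above, and assume $Q>2$. Let $E$ be the splitting field over $K$ of
\[
P'=P+\frac{x}{1+x}\,T\ \in\ R_\frakm[T]\,.
\]
This polynomial is separable and $\FF_q$-linear, so $E/K$ is Galois of degree at most $|\GL_n(\FF_q)|$. Let $L$ be the maximal $p$-extension of $E$, and $B$ the integral closure of $R$ in $L$. The roots of $P'$ lie in $B_\frakm$, and $P'\equiv P$ modulo $\frakm$. So $k'$ embeds in the residue field of $B$ at each prime over $\frakm$. By Lemma~\ref{lemma:two}, the class $\eta$ maps to zero in $H^2_\frakm(B)$. The ring $B$ is a union of normal module-finite extensions of $R$, and $x,y$ is a regular sequence on each of them. Hence $z\in(x,y)S$ for some module-finite generically Galois extension $S\subseteq B$.

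We claim that $L$ does not contain $k'$. The field $k$ is algebraically closed in $K$, since $R_\frakm$ is normal with residue field $k$. Thus $\Gal(Kk'/K)=\GL_n(\FF_q)$. If $k'\subseteq L$, then $\Gal(Ek'/E)$ is a normal $p$-subgroup of $\GL_n(\FF_q)$, so it is trivial. Comparing degrees gives $E=Kk'$.

Solving for $a$ as before shows that $1+x$ generates a prime ideal of $R$. Let $v$ be the corresponding discrete valuation. It is trivial on $k$, and is therefore unramified in $Kk'$. But the linear coefficient of $P'$ has valuation $-1$, and its other nonzero coefficients have valuation $0$. The nonzero roots of $P'$ then have valuation $-1/(Q-1)$, so $v$ ramifies in $E$. This contradiction proves the claim.
\end{example}

Lastly, we show that Theorem~\ref{thm:SS}\,(2) cannot hold in general with solvable groups. A candidate ring was proposed in \cite[Example~4.3]{SS}. We use a different construction, which gives normal rings and realizes every finite group.

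\begin{example}
\label{example:lc}
Let $G$ be a finite group, and choose a Galois extension $k'/k$ of fields of characteristic $p$ with group $G$. Let $V$ be the $\FF_p$-span of the conjugates of a nonzero primitive element. Then $P=\prod_{v\in V}(T-v)$ is a separable additive polynomial over $k$, of degree $Q=|V|$, with splitting field $k'$.

Let $C$ be the normal projective curve over $k$ with function field $k(u,t)$, where
\[
P(t)=u+u^{-1}\,.
\]
The map $u\colon C\to\PP^1_k$ has degree $Q$. It is totally ramified over $0$ and $\infty$, where $t$ has simple poles, and it is \'etale elsewhere. The two ramification points are $k$-rational, so $C$ is smooth and $H^0(C,\calO_C)=k$.

Compute $H^1(C,\calO_C)$ using the complements of these two points. The functions on their intersection have the basis $u^it^j$, with $i\in\ZZ$ and $0\le j<Q$. At the two points, $u^it^j$ has orders $Qi-j$ and $-Qi-j$, and at either point distinct monomials have distinct orders. It follows that $H^1(C,\calO_C)$ has basis $[t],\dots,[t^{Q-1}]$. The class $\eta=[t]$ satisfies $P(\eta)=[u+u^{-1}]=0$, and the classes $F^j(\eta)=[t^{p^j}]$ with $p^j<Q$ are linearly independent.

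Let $\calL$ be an ample line bundle on $X=C\times\PP^1_k$, and let $(R,\frakm)$ be the localization of $\bigoplus_{n\ge0}H^0(X,\calL^n)$ at its homogeneous maximal ideal. This is a normal domain of dimension $3$, essentially of finite type over its residue field $k$. The module
\[
H^2_\frakm(R)=\bigoplus_{n\in\ZZ}H^1(X,\calL^n)
\]
contains $H^1(X,\calO_X)=H^1(C,\calO_C)$, compatibly with $F$. By Lemma~\ref{lemma:compute} and Proposition~\ref{prop:necessary}, \emph{the group $G$ is a subquotient of $\Gal(S/R)$ for every module-finite generically Galois extension $S$ such that $H^2_\frakm(R)\to H^2_\frakm(S)$ is zero}.
\end{example}

\end{document}
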